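\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\oo}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\TF}{\mathcal{TF}}
\newcommand{\Gie}{\mathcal Gie}
\newcommand{\Vc}{\mathcal Vec}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\PU}{\widetilde U_{r,d,g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Corr}{Corr}
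\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Line bundles on the universal moduli space\\ of torsion free sheaves on stable curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the divisor class group and the Picard group of the singular stack of torsion free sheaves of rank $r\geq 2$ on stable pointed curves, relative to the stack of curves, in every genus and every characteristic. This extends Fringuelli's theorem on vector bundles over semistable curves and solves the problem from which his work started. We deduce the rational Picard group of Pandharipande's compactification, and we show that this variety is not $\QQ$-Gorenstein for $g\geq3$. We also determine the relative Picard sheaf of the stack of torsion free sheaves for an arbitrary family of nodal curves over an arbitrary base.
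\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Fix an algebraically closed field $k$ of any characteristic and integers $r\geq2$, $d$, $g$, $n$ with $2g-2+n>0$. Set $\chi:=d+r(1-g)$. The stack $\Vc$ of vector bundles of rank $r$ and degree $d$ on smooth $n$-pointed curves of genus $g$ has two standard extensions over $\Mb_{g,n}$. One can keep the sheaf locally free and allow nodes of the stable curve to be replaced by chains of rational curves. This gives a smooth stack $\Gie$, which we name after Gieseker. Or one can keep the curve stable and allow all torsion free sheaves of uniform rank $r$. This gives a stack $\phi:\TF\to\Mb_{g,n}$, which is singular \cite{Fa}. For $n=0$, the slope-semistable locus $\TF^{ss}$ has a projective moduli space $\PU$, constructed by Pandharipande \cite{Pa}.

For $n=0$, $g\geq3$ and $\operatorname{char}k=0$, Fringuelli \cite[Theorem A]{Fr} proved that four tautological classes and the boundary divisors freely generate the Picard group of the open substack of $\Gie$ of properly balanced bundles. He also treated its (semi)stable loci and, in part, genus two. His original aim was the Picard group of $\TF^{ss}$, with a view to the birational geometry of $\PU$. This was left open because of the singularities.

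Later Fringuelli and Viviani \cite{FV1,FV2} treated principal bundles on \emph{smooth} pointed curves in all characteristics. In rank one, where $\TF$ is smooth, the compactified problem is solved by Melo--Viviani \cite{MV} and Viviani \cite{Vi}. For a single irreducible nodal curve, Bhosle \cite{Bh} computed the Picard group of the locally free locus and, in rank two, of the other strata. Das \cite{Das} treated Gieseker's space in rank two and degree one for one node. We know of no earlier computation for $\TF$, $\TF^{ss}$ or $\PU$ with $r\geq2$.

To state our results, write $\pi$ for the universal curve, $\sigma_1,\dots,\sigma_n$ for its sections and $F$ for the universal sheaf. In additive notation, set
$$
\Lambda(G):=\det R\pi_*G,\qquad \langle F,M\rangle:=\Lambda(F\otimes M)-\Lambda(F),
$$
where $M$ is a line bundle on the universal curve over $\Mb_{g,n}$. Let $\mathsf T$ be the free abelian group with basis $\Lambda(F)$ and the $\langle F,M\rangle$, where $M$ runs through
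$$
\omega_\pi,\oo(\sigma_1),\dots,\oo(\sigma_n)\ \text{ if }g\geq2,\qquad \oo(\sigma_1),\dots,\oo(\sigma_n)\ \text{ if }g=1,\qquad \oo(\sigma_1)\ \text{ if }g=0.
$$
These are line bundles on $\TF$. By contrast, $\Lambda(\det F)$ is defined only where $F$ is locally free, and gives a Weil divisor class on $\TF$.

A side of a separating node has a \emph{kind} $\beta=(i,I)$, which records its genus and its markings. The other side has kind $\beta^c=(g-i,I^c)$. Let $\delta_\beta^j=\delta_{\beta^c}^{d-j}$ be the divisor whose general point is a vector bundle of degree $j$ on a side of kind $\beta$. A collection of functions $f_\beta:\ZZ\to\ZZ$ with $f_{\beta^c}(d-j)=f_\beta(j)$ defines a locally finite divisor $D_f=\sum f_\beta(j)\delta^j_\beta$, each prime divisor being counted once. If $\beta\neq\beta^c$, the sides of kind $\beta$ form a divisor $\mathcal C_\beta$ in the universal curve, and we set $T_\beta:=\langle F,\oo(-\mathcal C_\beta)\rangle$.

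Finally, $F$ has \emph{type} $a$ at a node if it is locally isomorphic to $\oo^{r-a}\oplus\mathfrak m^{\oplus a}$ there. Let $\mu$ be a $\QQ$-line bundle of relative degree $\chi/r$ on the universal curve. We call $F$ \emph{$\mu$-semistable} if $\chi(G)\leq\sum_v\rk_v(G)\deg_v\mu$ for all $G\subset F$, where $v$ runs through the irreducible components. These sheaves form an open substack $\TF^\mu$. It equals $\TF^{ss}$ when $n=0$ and $\mu$ is proportional to $\omega_\pi$.

\begin{theoremalpha}\label{A}
The stack $\TF$ is normal, $\Cl(\TF)=\Pic(\Gie)$, and $\phi^*$ is injective on Picard groups.
\begin{enumerate}[(i)]
\item Every element of $\Cl(\TF)$ has the form
\begin{equation}\label{class}
\phi^*N+\tau+m\Lambda(\det F)+D_f,\qquad N\in\Pic(\Mb_{g,n}),\ \tau\in\mathsf T,\ m\in\ZZ,
\end{equation}
with $m=0$ if $g=0$. Here $\tau$ and $m$ are unique, and each $f_\beta$ is unique up to an additive constant.
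\item The class \eqref{class} is Cartier at a point $(C,F)$ if and only if the following two conditions hold.
\begin{itemize}
\item If $F$ has type $\geq2$ at a non-separating node, then $m=0$.
\item If $F$ has type $a$ at a separating node, and its torsion free restriction to a side of kind $\beta$ has degree $j_0$, then $f_\beta(j+1)-2f_\beta(j)+f_\beta(j-1)=m$ for $j_0<j<j_0+a$.
\end{itemize}
\item The group $\Pic(\TF)/\phi^*\Pic(\Mb_{g,n})$ is freely generated by the basis of $\mathsf T$ and by one class $T_\beta$ for each unordered pair $\beta\neq\beta^c$. This remains true over any connected noetherian base scheme in place of $k$.
\item Let $g\geq2$. For every $\mu$, the group $\Pic(\Mb_{g,n})$ injects into $\Pic(\TF^\mu)$. The quotient is freely generated by the classes in (iii), omitting those $T_\beta$ for which one side has genus $0$ and $\mu$ has non-integral degree on it. In particular $\Pic(\TF^{ss})=\Pic(\TF)$.
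\end{enumerate}
\end{theoremalpha}

Parts (i) and (ii) determine the Picard group of every open substack of $\Gie$ or $\TF$, and of its rigidification (Remark \ref{open}). Thus (i) removes the restrictions on genus, markings and characteristic from Fringuelli's theorem. It follows quickly from \cite{FV1}; the main new content is in (ii)--(iv).

The group $\Pic(\Mb_{g,n})$ is computed in \cite{FV0}, up to a finite $2$-group when $\operatorname{char}k=2$ and $g\geq6$. For instance, if $n=0$, $g\geq3$ and $\operatorname{char}k\neq2$, we get $\Pic(\TF^{ss})\cong\ZZ^{g+3}$ for all $r$ and $d$, whereas the rank of the class group grows linearly in $r$.

Now let $n=0$, write $T_i:=T_{(i,\emptyset)}$, and set
$$
h:=\gcd\big(\chi,\,r(2g-2)\big),\qquad \Theta:=\frac{\chi}{h}\langle F,\omega_\pi\rangle-\frac{r(2g-2)}{h}\Lambda(F).
$$

\begin{theoremalpha}\label{B}
Let $g\geq2$.
\begin{enumerate}[(i)]
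\item Pull-back to $\TF^{ss}$ identifies $\Pic(\PU)$ with a subgroup of finite index in
$$
\Pic(\Mb_g)\oplus\ZZ\Theta\oplus\bigoplus_{0<i<g/2}\ZZ T_i\quad\text{if }h=1,\qquad\quad \Pic(\Mb_g)\oplus\ZZ\Theta\quad\text{if }h>1.
$$
For $g\geq3$ its rank is $g+2$, respectively $\lfloor g/2\rfloor+3$. For $g=2$ its rank is $3$.
\item If $g\geq3$, then $K_{\PU}+\Delta$ is not $\QQ$-Cartier for any $\QQ$-divisor $\Delta$ supported over the singular curves. In particular $\PU$ is neither $\QQ$-Gorenstein nor $\QQ$-factorial.
\end{enumerate}
\end{theoremalpha}

We do not compute the index in (i), which depends on the automorphism groups of stable curves. Part (ii) shows that a log minimal model program with such boundaries cannot start from $\PU$ itself.

Our last theorem makes no assumption on the family. Let $C\to S$ be a family of connected nodal curves, and let $\T$ be its stack of torsion free sheaves of uniform rank $r\geq2$ and degree $d$. Let $\Corr_{C/S}$ be the cokernel of $\Pic_{C/S}\times\Pic_{C/S}\to\Pic_{C\times_SC/S}$. Let $\Corr^s_{C/S}$ be the subsheaf fixed by the exchange of the factors.

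\begin{theoremalpha}\label{C}
There is an exact sequence of \'etale sheaves, compatible with base change,
$$
0\longrightarrow\ZZ\oplus\Pic_{C/S}\longrightarrow\Pic_{\T/S}\stackrel{c}{\longrightarrow}\Corr^s_{C/S}\longrightarrow0,
$$
in which $(a,M)$ maps to $a\Lambda(F)+\langle F,M\rangle$. If $S$ is connected and one geometric fibre of $C$ has only rational components, then $\Corr_{C/S}(S)=0$.
\end{theoremalpha}

For a smooth curve over $k$ the last term is the N\'eron--Severi group of the Jacobian, and we recover the description going back to Dr\'ezet--Narasimhan \cite{DN} and Biswas--Hoffmann \cite{BH10}.

Here is the idea of the proofs. We write $F$ locally as the kernel of a map from a vector bundle to a sheaf of finite length. This gives Faltings' local model, and turns the local class of $\Lambda(\det F)$ into the divisor of a Vandermonde determinant. Theorem \ref{A}(ii) follows. For Theorem \ref{B} we construct strictly semistable sheaves from cyclic covers of trivalent graphs. For Theorem \ref{C} we restrict line bundles to Hecke modifications \cite{NR} and approximate $\T$ by Quot schemes, as in \cite{BGL}. The descent step is modelled on Deligne's proof of geometric class field theory.

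Section \ref{S1} describes the local structure of the stack and its Hecke modifications. Section \ref{S2} collects what we need on line bundles and boundary divisors. In Section \ref{S3} we prove Theorem \ref{A} over $k$ and Theorem \ref{B}. In Section \ref{S4} we prove Theorem \ref{C}, using only Section \ref{S1}, and then Theorem \ref{A}(iii) over any base.

\subsection*{Notations.}
Schemes are locally noetherian. For a family of connected nodal curves $\pi:C\to S$, we write $\T_d$ for the stack of flat families of torsion free sheaves of uniform rank $r$ and degree $d=\chi(F)-r\chi(\oo)$. Such a sheaf has a type at each node \cite[Huiti\`eme partie]{Se}. We denote by $\B_d\subset\T^1_d\subset\T_d$ the open substacks where all types are $0$, respectively at most $1$.

An open substack of an $S$-stack is \emph{big} if its complement has codimension $\geq2$ in each geometric fibre. On a flat $S$-stack with reduced Cohen--Macaulay fibres, a fibrewise dense open substack is schematically dense, and sections of line bundles extend uniquely from big open substacks \cite[11.10.10, 19.9.8]{EGA}. We use these two facts freely.

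\section{The stack of torsion free sheaves.}\label{S1}

\subsection{Local structure.}
Let $Z_a$ be the scheme over $\ZZ$ of triples $(X,Y,t)$, where $X$ and $Y$ are $a\times a$ matrices with $XY=YX=t\cdot\mathrm{Id}$. In particular $Z_0=\mathbb A^1$. We use two known results. Over any field, the fibre $t=0$ is reduced, with irreducible components
$$
D_b=\{t=0,\ \rk X\leq a-b,\ \rk Y\leq b\},\qquad 0\leq b\leq a,
$$
of dimension $a^2$ (Strickland \cite{St}). A normal equivariant embedding of a connected reductive group is Cohen--Macaulay (Rittatore \cite{Ri}).

\begin{lem}\label{Z}
\begin{enumerate}[(i)]
\item The map $t:Z_a\to\mathbb A^1_\ZZ$ is flat, with reduced Cohen--Macaulay geometric fibres.
\item Over $k$, the scheme $Z_a$ is a normal variety, $\dv t=\sum D_b$ and $\dv\det X=\sum bD_b$.
\item On a product $\prod_eZ_{a_e}\times\mathbb A^q$ over $k$, a divisor $\sum c_e(b)D_{e,b}$ is Cartier at the origin if and only if each $c_e$ is an affine function of $b$.
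\end{enumerate}
\end{lem}

\begin{proof}
Work first over $k$. The locus $t\neq0$ is $GL_a\times\Gm$. Consider the curve $X=\operatorname{diag}(t\,\mathrm{Id}_b,\mathrm{Id}_{a-b})$, $Y=\operatorname{diag}(\mathrm{Id}_b,t\,\mathrm{Id}_{a-b})$. Its translates under $GL_a\times GL_a$ reach a dense subset of $D_b$, so $t\neq0$ is dense. Hence the ideal of $t$-power torsion is nilpotent. Since the fibre $t=0$ is reduced, this ideal lies in $(t)$. It is therefore $t$-divisible, hence zero.

So $Z_a$ is integral and flat over $k[t]$. It is normal because it is smooth off the reduced Cartier divisor $t=0$. It is Cohen--Macaulay by \cite{Ri}. The same curves give the order of $\det X$ along $D_b$. The torsion argument, with a prime number in place of $t$, shows that $Z_a$ is flat over $\ZZ$. The fibrewise criterion of flatness then gives (i).

In (iii) the variety is a cone and the divisor is homogeneous. So the divisor is Cartier at the vertex if and only if it is principal. An equation for it is a unit where all $t_e\neq0$, hence a scalar times a monomial in the $t_e$ and the $\det X_e$. Now apply (ii).
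\end{proof}

The following local model is due to Faltings \cite{Fa}. We give a proof because we need the presentation \eqref{pres}.

\begin{prop}\label{local}
Let $S=\Spec A_0$, with $A_0$ complete local with algebraically closed residue field. At each node $e$ of the closed fibre choose \'etale coordinates $xy=t_e$. Let $F_0$ be a sheaf on the closed fibre, of types $a_e$. Then a smooth chart of $\T_d$ has a point over $F_0$ with completed local ring
$$
A=A_0[[(X_e,Y_e)_e,z_1,\dots,z_q]]\big/\big(X_eY_e=Y_eX_e=t_e\,\mathrm{Id}_{a_e}\big).
$$
Over $A$ there is an exact sequence
\begin{equation}\label{pres}
0\longrightarrow F\longrightarrow V\longrightarrow\bigoplus_eQ_e\longrightarrow0,
\end{equation}
where $V$ is a vector bundle and $Q_e=A^{a_e}$, with $x$ and $y$ acting by $X_e$ and $Y_e$.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be the stack of surjections $V\to Q$, with $V$ a vector bundle of rank $r$ and degree $d+\sum a_e$, and $Q$ flat of length $\sum a_e$. By the definition of the type, $F_0$ is the kernel of such a map with $Q=\bigoplus_e k(e)^{a_e}$.

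The kernel map $\mathcal Q\to\T_d$ is smooth. Indeed, on nodal curves $F\mapsto F^\vee$ is an involution on flat families of torsion free sheaves, compatible with base change. It identifies the fibre over $F$ with the open part of a Quot scheme of $F^\vee$ where the subsheaf $V^\vee$ is locally free. The obstruction space there is $\operatorname{Ext}^1(V^\vee,F^\vee/V^\vee)=0$.

The map from $\mathcal Q$ to the stack of sheaves of finite length is also smooth. This is because vector bundles on curves are unobstructed, and so are maps from a vector bundle to a sheaf of finite length. Finally, a deformation of $k(e)^{a_e}$ with a basis is the same as a pair of matrices with entries in the maximal ideal satisfying $X_eY_e=Y_eX_e=t_e$.
\end{proof}

\begin{cor}\label{CM}
The stack $\T_d$ is flat over $S$, with reduced Cohen--Macaulay geometric fibres. In each fibre, the sheaves of types $(a_e)$ form a locus of codimension $\sum a_e^2$. The stack $\TF$ is normal, and its non locally free locus has codimension $\geq2$.
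\end{cor}

\begin{proof}
Where $t_e=0$, the type of $F$ in \eqref{pres} is the dimension of
$$
\operatorname{Tor}_1(F,\oo/x)=\operatorname{Tor}_2(Q_e,\oo/x)=\ker Y_e/\operatorname{im}X_e,
$$
which is $a_e-\rk X_e-\rk Y_e$. So the locus of types $(a_e)$ is given by $X_e=Y_e=0$. For the universal curve the $t_e$ are part of a system of coordinates, so $A$ is the completion of a product as in Lemma \ref{Z}(iii). All claims now follow from Lemma \ref{Z}.
\end{proof}

\subsection{Hecke modifications.}
For $F\in\T_{d+1}(S)$, let $p:\PP(F)\to C$ be the scheme of length one quotients of $F$. Taking kernels gives a morphism $\PP(F)\to\T_d$. It lands in $\T^1_d$ if $F$ is locally free.

\begin{lem}\label{PF}
Let $F\in\T^1_{d+1}(S)$. In (i) we also allow $r=1$.
\begin{enumerate}[(i)]
\item The morphism $\PP(F)\to S$ is proper and flat. Its geometric fibres are connected, reduced and Cohen--Macaulay of pure dimension $r$.
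\item The functor $p^*$ identifies line bundles on $C$ with line bundles on $\PP(F)$ of degree zero on the fibres of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Only the nodes of type one need attention. By Proposition \ref{local}, we may assume that $F=\oo^{r-1}\oplus(x-\xi,y-\eta)$ on $xy=\xi\eta$. Then $\PP(F)$ is cut out by the $2\times2$ minors of
$$
\begin{pmatrix}x&\xi&-u\\ \eta&y&v\end{pmatrix},
$$
where $u,v$ are two of the $r+1$ homogeneous coordinates. This generic determinantal scheme is Cohen--Macaulay and equidimensional over the $(\xi,\eta)$-plane, hence flat over it. The fibre at the origin is the reduced scheme $xy=xv=yu=0$. It is the union of the $\PP^r$ over the node and of two $\PP^{r-1}$-bundles $P_1$, $P_2$ over the branches, each meeting $\PP^r$ in a hyperplane. This proves (i).

On that fibre the ideal of $\PP^r$ is $x\oo_{P_1}\oplus y\oo_{P_2}$. Hence $Rp_*\oo=\oo$. For the same reason, if $L$ has degree zero on the fibres of $p$, a generator of $L|_{\PP^r}$ lifts to a neighbourhood of $\PP^r$. So on each geometric fibre over $S$ we have $R^{>0}p_*L=0$, the sheaf $p_*L$ is invertible, and $p^*p_*L=L$. By flatness and base change \cite[Corollary 1.5]{Kn}, the same holds over $S$, and $p_*\oo=\oo$.
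\end{proof}

In the next two lemmas $S$ is affine and $C$ is projective over $S$. Let $\U\subset\T_d$ be a quasi-compact open substack, and let $V=H^{\oplus r}$ with $H$ sufficiently ample. The maps $F\to V$ form a vector bundle $\HH\to\U$. Let $\HH^1\subset\HH$ be the open locus of injections whose cokernel is a line bundle on a finite subscheme $Z$, where $Z$ is the disjoint union of reduced smooth points and a subscheme of length $\leq2$. Let $\HH^0\subset\HH^1$ be the locus where $Z$ consists of reduced smooth points only.

\begin{lem}\label{big}
The open substack $\HH^1$ is big in $\HH$. The open substack $\HH^0$ is fibrewise dense and surjects onto $\U\cap\B_d$.
\end{lem}

\begin{proof}
We may assume that $\operatorname{Hom}(F,V)$ surjects onto $\mathcal Hom(F,V)\otimes\oo/\mathfrak m_x^3\mathfrak m_y^3$ for all geometric points $F$ of $\U$ and all points $x,y$ of the curve.

Let $F$ be locally free. The maps of corank $\geq2$ at some point have codimension $\geq3$. The determinant is a smooth function on matrices of corank $\leq1$, so conditions on its jets have the expected codimension there. Thus, outside codimension two, the determinant has only simple zeros at smooth points, with at most one exception. The exception is a double zero at a smooth point, or a node where it vanishes to order one on both branches. All these maps lie in $\HH^1$, and the general one lies in $\HH^0$.

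If $\sum a_e=1$, the cokernel of a general map has length one at the node in question and is reduced elsewhere. So this map lies in $\HH^1$. The remaining sheaves have codimension $\geq2$ by Corollary \ref{CM}.
\end{proof}

\begin{lem}\label{const}
\begin{enumerate}[(i)]
\item Let $Y$ be a separated $S$-scheme and $u:\T^1_d\to Y$ an $S$-morphism. Assume that for every $S'\to S$ and every $V'\in\B_{d+1}(S')$, the induced map $\PP(V')\to Y$ factors through $S'$. Then $u$ factors through $S$.
\item The direct images on $S$ of $\oo_{\T^1_d}$ and $\oo_{\T_d}$ equal $\oo_S$, also after any base change. In particular the geometric fibres are connected.
\item For $\U$ as above there is a quasi-compact open $\U'\supset\U$ such that every function on $\U'$ restricts on $\U$ to a function pulled back from $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=\deg V-d$, and let $W\subset\PP(V)^\ell$ be the locus of tuples lying over distinct smooth points. It is smooth and surjective over $S$. A point $w$ defines a vector bundle $F_w\subset V$. By Lemma \ref{big}, an open part of $W$ is a smooth cover of $\U\cap\B_d$.

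On the schematically dense open subset of $W\times_SW$ where all $2\ell$ points of the curve are distinct, we can pass from $w$ to $w'$ one entry at a time. Each step stays inside a single $\PP(V')\subset\Quot_\ell(V)$. Hence $u(F_w)=u(F_{w'})$ on $W\times_SW$, and $u|_W$ descends to $S$. Since $\U\cap\B_d$ is schematically dense in $\U$, and $\U$ is arbitrary, (i) follows.

A function satisfies the hypothesis of (i) automatically, which gives (ii). For (iii), take $\U'$ containing the image of $\Quot_\ell(V)$ and repeat the argument.
\end{proof}

\section{Preliminaries about line bundles.}\label{S2}

\subsection{Class groups and smooth curves.}\label{clg}
The class group $\Cl$ of a normal stack is the Picard group of its smooth locus. It contains $\Pic$, and it is unchanged by removing a closed subset of codimension $\geq2$. Restriction to a dense open substack is surjective \cite[Lemma 7.3]{BH12}. Its kernel consists of the classes of locally finite divisors supported on the complement.

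Let $\B$ be the stack of vector bundles on stable pointed curves. It is open in $\TF$ and in $\Gie$, with complements of codimension $\geq2$. For $\TF$ this is Corollary \ref{CM}. For $\Gie$ it holds because a curve with an inserted chain has at least two nodes. Hence
$$
\Cl(\TF)=\Pic(\B)=\Pic(\Gie).
$$
The map $\phi^*$ is injective by Lemma \ref{const}(ii).

\begin{teo}[Fringuelli--Viviani]\label{FV}
The group $\Pic(\Vc)/\Pic(\mathcal M_{g,n})$ is $\mathsf T\oplus\ZZ\Lambda(\det F)$ if $g\geq1$, and $\mathsf T$ if $g=0$. If $g\geq1$, an element of this group is determined by its pull-back to the stack of sums $L_1\oplus\dots\oplus L_r$ of line bundles of fixed degrees.
\end{teo}

For $g\geq1$ this is the case $G=GL_r$ of \cite[Theorems B and C]{FV1}, together with the injectivity of restriction to a maximal torus proved there. To translate, work modulo the base and write $\langle\ ,\ \rangle_\pi$ for the Deligne pairing. Theorem B of \cite{FV1} and the identity
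\begin{equation}\label{RR}
\langle L,L\rangle_\pi=2\Lambda(L)+\langle L,\omega_\pi\rangle_\pi
\end{equation}
give the basis $\Lambda(L)$, $\langle L,M\rangle_\pi$ in rank one, with $M$ as in the definition of $\mathsf T$. These classes pull back under the determinant to $\Lambda(\det F)$ and $\langle F,M\rangle$. Theorem C of \cite{FV1} adds one free generator, which restricts to $\sum_{i<j}\langle L_i,L_j\rangle_\pi$. It is therefore $\Lambda(\det F)-\Lambda(F)$. The case $g=0$ is treated in \cite[Theorem D]{FV1}; in the form stated it is also immediate from Theorem \ref{C}.

\subsection{Boundary divisors.}
The morphism $\B\to\Mb_{g,n}$ is smooth. Vector bundles of fixed multidegree on a nodal curve form an irreducible stack, since they are obtained by gluing bundles on the normalized components. So the components of $\B\setminus\Vc$ are the pull-back of the divisor $\delta_0$ of curves with a non-separating node, and the divisors $\delta_\beta^j$ (compare \cite{Fr}). The divisor $D_f$ is the pull-back of a boundary divisor of $\Mb_{g,n}$ if and only if every $f_\beta$ is constant.

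For $\beta=(i,I)\neq\beta^c$, the sequence $0\to F(-\mathcal C_\beta)\to F\to F|_{\mathcal C_\beta}\to0$ on $\B$ gives
\begin{equation}\label{Tb}
T_\beta=-\sum_{j\in\ZZ}\big(j+r(1-i)\big)\,\delta_\beta^j.
\end{equation}

\section{The Picard groups of $\TF$ and $\PU$.}\label{S3}

\subsection{The class group.}

\begin{proof}[Proof of Theorem \ref{A}(i)]
The existence of the expression \eqref{class} follows from Theorem \ref{FV} and the list of boundary divisors. Suppose that \eqref{class} is zero. Restricting to $\Vc$, we get $\tau=0$ and $m=0$. By Lemma \ref{const}(ii), $N$ is trivial on $\mathcal M_{g,n}$, so $N=\oo(D)$ for a boundary divisor $D$. Then $\phi^*D+D_f$ is the divisor of a unit on $\Vc$. By the same lemma this unit comes from $\mathcal M_{g,n}$. So $D_f$ is the pull-back of a divisor, and each $f_\beta$ is constant.
\end{proof}

\subsection{Cartier classes.}
Fix a $k$-point of $\TF$ of types $(a_e)$, and let $A$ be as in Proposition \ref{local}. It is the completion of $\prod Z_{a_e}\times\mathbb A^q$ at the origin, for some $q$. A class is Cartier at our point if and only if its pull-back to $\Cl(A)$ vanishes.

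\begin{prop}\label{vander}
In $\Cl(A)$ we have $\Lambda(\det F)=-\sum_{e}\sum_{b=0}^{a_e}\binom b2D_{e,b}$.
\end{prop}

\begin{proof}
At a generic point of $D_{e,b}$, the matrix $X_e$ has $a_e-b$ distinct non-zero eigenvalues, and $Y_e$ has $b$ distinct non-zero eigenvalues. So $Q_e$ is there the structure sheaf of $a_e$ distinct smooth points, exactly $b$ of which lie on the branch $x=0$.

It follows that the open set $S^\circ\subset\Spec A$ over which all $Q_e$ are supported at smooth points has complement of codimension $\geq2$. Over $S^\circ$, the sheaf $F$ is locally free and $\det F=(\det V)(-\sum E_e)$. Here $E_e$ is the relative Cartier divisor defined by the Fitting ideal of $Q_e$. Over $A$ this ideal defines a finite local scheme, on which $\det V$ is trivial. Hence
$$
\Lambda(\det F)=-\sum_e\det\pi_*\oo_{E_e}\quad\text{in }\Pic(S^\circ)=\Cl(A).
$$

Consider the section $1\wedge x\wedge\dots\wedge x^{a_e-1}$ of $\det\pi_*\oo_{E_e}$. Where $t_e\neq0$, the divisor $E_e$ is given by $\det(x-X_e)=0$, so the section is a generator. At a generic point of $D_{e,b}$, the divisor $E_e$ is \'etale over the base. After splitting it, the section becomes $\prod_{l<l'}(x_{l'}-x_l)$. We can number the points so that $x_l=t_e/y_l$ for $l\leq b$, where the $y_l$ are units with distinct residues. The $x_l$ with $l>b$ are units with distinct residues. Since $t_e$ is a uniformizer, the section vanishes to order $\binom b2$.
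\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
The classes $\phi^*N$ and $\tau$ are Cartier. Let $e$ be a separating node, and let the branch $x=0$ lie on the given side, of kind $\beta$. By \eqref{pres}, the degree of $F$ on this side at a generic point of $D_{e,b}$ is $j_0+a_e-b$. By Proposition \ref{vander}, the coefficient of $D_{e,b}$ in the class \eqref{class} is therefore
$$
f_\beta(j_0+a_e-b)-m\binom b2 .
$$
For a non-separating node the coefficient is $-m\binom b2$. By Lemma \ref{Z}(iii), the class is Cartier if and only if the second differences of these functions of $b$ vanish.
\end{proof}

\begin{rmk}\label{open}
Let $\U$ be a non-empty open substack of $\Gie$ or $\TF$. By \S\ref{clg}, $\Cl(\U)$ is the group in Theorem \ref{A}(i) modulo the divisors disjoint from $\U$. In the first case it equals $\Pic(\U)$. In the second, $\Pic(\U)$ is the subgroup defined by the conditions of Theorem \ref{A}(ii) at the points of $\U$.

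The Picard group of the $\Gm$-rigidification of $\U$ is the subgroup on which scalars act with weight zero. The weights of $\Lambda(F)$, $\langle F,M\rangle$ and $\Lambda(\det F)$ are $\chi$, $r\deg M$ and $r(d+1-g)$. The classes $\phi^*N$ and $D_f$ have weight zero.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{A}(iii) over $k$]
Let \eqref{class} be Cartier everywhere. The push-forward of a vector bundle from the normalization of a one-nodal curve has type $r\geq2$. Taking the curve irreducible gives $m=0$ if $g\geq1$. Taking it reducible, with arbitrary degree $j_0$ on one side, shows that each $f_\beta$ is affine. If $\beta=\beta^c$, the symmetry $f_\beta(d-j)=f_\beta(j)$ forces $f_\beta$ to be constant. We conclude by \eqref{Tb} and part (i).
\end{proof}

\subsection{The semistable loci.}
Let $g\geq2$. Let $J_\beta$ be the set of $j$ such that $\delta^j_\beta$ meets $\TF^\mu$. Let $C=C_1\cup C_2$ be a one-nodal curve with $C_1$ of kind $\beta=(i,I)$, where $i\leq g-i$. Put $\mu_l=\deg\mu|_{C_l}$.

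\begin{lem}\label{Jb}
If $i=0$ and $\mu_1\notin\ZZ$, then $J_\beta$ has exactly one element. Otherwise there is a $\mu$-semistable sheaf on $C$, of type $a\geq1$ and with torsion free restriction to $C_1$ of degree $j_0$, such that $J_\beta=\{j_0,\dots,j_0+a\}$.
\end{lem}

\begin{proof}
For a sheaf $F$ on $C$, let $E_l$ be its torsion free restriction to $C_l$. Let $E_l'\subset E_l$ be its largest subsheaf supported on $C_l$. We use a variant of a criterion of Teixidor i Bigas \cite{Te}: if these four bundles are semistable and $\chi(E_l)\geq r\mu_l$ for $l=1,2$, then $F$ is $\mu$-semistable. Indeed, let $G\subset F$ have ranks $s_1\leq s_2$. The sequence $0\to E_2'\to F\to E_1\to0$ gives
$$
\chi(G)\leq\frac{s_1\chi(E_1)+s_2\chi(E_2')}{r}=s_1\mu_1+s_2\mu_2+(s_1-s_2)\Big(\frac{\chi(E_1)}r-\mu_1\Big)\leq s_1\mu_1+s_2\mu_2 .
$$
The case $s_1\geq s_2$ is symmetric.

Suppose that $i=0$ and $\mu_1\notin\ZZ$. If $F$ is a $\mu$-semistable vector bundle, each summand $\oo(e)$ of $E_1$ is a quotient of $F$, and $\oo(e-1)$ is a subsheaf of $F$. So $e\leq\mu_1\leq e+1$, and $E_1=\oo(\lfloor\mu_1\rfloor)^{\oplus r}$. Conversely, gluing this bundle to a semistable bundle on $C_2$ gives a $\mu$-semistable one by the criterion.

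In the other cases, note that a $\mu$-semistable vector bundle satisfies
\begin{equation}\label{basic}
r\mu_1\leq\chi(E_1)\leq r\mu_1+r .
\end{equation}
If $r\mu_1\in\ZZ$, take $F=E_1\oplus E_2$, with $E_l$ semistable and $\chi(E_l)=r\mu_l$. It has type $r$.

If $r\mu_1\notin\ZZ$, both components have positive genus, so they carry semistable bundles of every rank and degree. Choose $E_l'\subset E_l$ of colength one at the node, both semistable, with $\chi(E_l)=\lceil r\mu_l\rceil$. This is possible because the stack of such inclusions is irreducible and surjects onto both stacks of bundles. Take $F=\ker(E_1\oplus E_2\to k)$. It has type $r-1$.

In both cases $F$ is $\mu$-semistable by the criterion. By the proof of Theorem \ref{A}(ii), it lies on $\delta_\beta^j$ for $j_0\leq j\leq j_0+a$. These are all the degrees allowed by \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iv)]
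On a smooth curve, the Harder--Narasimhan stratum with ranks $r_l$ and degrees $d_l$ has codimension
$$
\sum_{l<l'}\big(r_lr_{l'}(g-1)+r_{l'}d_l-r_ld_{l'}\big),
$$
which is at least $2$ for an unstable stratum. Let $\nu$ be the normalization of an irreducible one-nodal curve, and let $E$ be (semi)stable. Then $\nu_*E$ is (semi)stable, because each of its subsheaves is contained in $\nu_*E'$ for a subsheaf $E'\subset E$ of the same rank. In particular $\TF^\mu$ meets $\phi^*\delta_0$.

So $\Cl(\TF^\mu)$ is described as in part (i), with $f_\beta$ now a function on the non-empty set $J_\beta$. For a Cartier class, the point $\nu_*E$ gives $m=0$. Then Lemma \ref{Jb} shows that each $f_\beta$ is affine on $J_\beta$. If $\beta=\beta^c$, it is constant by symmetry. If $\beta\neq\beta^c$, the affine functions on $J_\beta$ modulo constants form a group generated by $T_\beta$. This group is zero if $|J_\beta|=1$, and infinite cyclic otherwise.
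\end{proof}

\subsection{Pandharipande's compactification.}
Let $n=0$. By \cite{Pa}, we have $\TF^{ss}=[R/G]$ with $G$ reductive, and $\PU$ is the good quotient of $R$ by $G$. So $\PU$ is normal, and its Picard group injects into $\Pic(\TF^{ss})$.

The \emph{slope} of a sheaf of multirank $(s_v)$ is its Euler characteristic divided by $\sum s_v\deg_v\omega$. Let $F=F'\oplus F''$ with $F'$ of multirank $(s_v)$, and let $\Gm$ scale $F'$. It acts on the fibres of $\phi^*N$, $\Lambda(F)$ and $\langle F,M\rangle$ with weights
\begin{equation}\label{wt}
0,\qquad\chi(F'),\qquad\sum_vs_v\deg_vM .
\end{equation}

\begin{lem}\label{desc}
A line bundle $L$ on $\TF^{ss}$ has a positive multiple coming from $\PU$ if and only if its weight vanishes for every decomposition $F=F'\oplus F''$ of a semistable sheaf, including $F''=0$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds. A closed orbit in $R$ corresponds to a polystable sheaf $F$. The group $\operatorname{Aut}F$ is a product of general linear groups, so it acts trivially on the fibre of $L$. It has finite index in the stabilizer. Hence a multiple of $L$ has a nowhere vanishing invariant section on the orbit.

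By geometric reductivity, a power of this section extends to an invariant section on a saturated affine neighbourhood. It is nowhere zero on a smaller saturated neighbourhood. By quasi-compactness, one multiple of $L$ is trivial locally over $\PU$, and so it descends.
\end{proof}

\begin{prop}\label{graph}
Let $h>1$ and $0<i<g/2$. There is a semistable sheaf $F=F'\oplus F''$ for which $T_i$ has non-zero weight, while $T_{i'}$ has weight zero for every other $0<i'<g/2$.
\end{prop}

\begin{proof}
For $u\in\{i,g-i\}$, take a cycle $\gamma_u$ with $2u-1$ vertices; it is a loop if $u=1$. Choose a vertex $v_u$ on it, and pair off the other vertices by $u-1$ chords. Join $v_i$ to $v_{g-i}$ by an edge. The result is a trivalent graph of genus $g$, in which this last edge is the only separating one. Let $C$ be the stable curve with this dual graph. By \eqref{wt}, a decomposition on $C$ gives $T_i$ the weight $s_{v_i}-s_{v_{g-i}}$, and gives the other $T_{i'}$ weight zero.

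Choose a homomorphism from the first homology of the graph to $\ZZ/r$ that sends both cycles $\gamma_u$ to $1$. It defines an \'etale Galois cover $q:\widetilde C\to C$. The curve $\widetilde C$ has $r(2g-2)$ components, each of canonical degree one. The preimage of $\gamma_u$ is a single cycle, with $r\geq2$ vertices over $v_u$. Pick two of them, $a_u\neq b_u$.

List the vertices of this cycle as follows. Start with $a_u$. Continue with the interior of one arc from $a_u$ to $b_u$, and then with the interior of the other, each traversed away from $a_u$. End with $b_u$. Put the list for $u=i$ before the list for $u=g-i$.

Let $Z$ be the union of the first $r(2g-2)/h$ components. Since $h>1$, it is a proper subcurve. Both $Z$ and its complementary subcurve $Z^c$ are connected. Indeed, each is either an arc, or a whole cycle together with a possibly empty arc of the other cycle; in the latter case the arc contains $a_{g-i}$ or $b_i$, and so is joined to the whole cycle. Moreover $Z$ has more components over $v_i$ than over $v_{g-i}$. If $Z$ lies in the first cycle, the two numbers are $\geq1$ and $0$. Otherwise they are $r$ and $\leq r-1$.

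A connected nodal curve carries semistable torsion free sheaves of rank one with any Euler characteristic, for any polarization \cite{OS}. Choose such sheaves $I'$ on $Z$ and $I''$ on $Z^c$, for the polarization $q^*\omega_C$, with $\chi(I')=\chi/h$ and $\chi(I'')=\chi-\chi/h$. Both have slope $\chi/(r(2g-2))$.

Put $F'=q_*I'$ and $F''=q_*I''$. Their sum $F$ is torsion free, of uniform rank $r$ and Euler characteristic $\chi$. The sheaf $q^*F$ is the direct sum of the Galois conjugates of $I'$ and $I''$, so it is semistable. Since $q^*$ is exact and preserves slopes, $F$ is semistable. By the choice of $Z$, we have $s_{v_i}>s_{v_{g-i}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) By Theorem \ref{A}(iv) and \eqref{wt}, the line bundles on $\TF^{ss}$ on which scalars act trivially are those of the form $\phi^*N+a\Theta+\sum c_iT_i$. A non-zero summand of a semistable sheaf has slope $\chi/(r(2g-2))$. So $\Theta$ has weight zero for every decomposition.

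If $h=1$, no proper summand can have this slope, and Lemma \ref{desc} imposes no further condition. If $h>1$, Proposition \ref{graph} shows that the condition is $c_i=0$ for all $i$. Finally, $\Pic(\Mb_g)$ is finitely generated, of rank $\lfloor g/2\rfloor+2$ for $g\geq3$ and of rank $2$ for $g=2$ \cite{FV0}.

(ii) Let $\U\subset\TF^{ss}$ be the locus of stable sheaves on curves without automorphisms. It is a $\Gm$-gerbe over an open subset of $\PU$. Since $g\geq3$, it contains a sheaf $\nu_*E$ of type $r$ on a general irreducible one-nodal curve.

By deformation theory, the canonical class pulls back on $\U\cap\Vc$ to $\phi^*K_{\mathcal M_g}+\Lambda(\mathcal End\,F)$. For $F=\bigoplus L_i$ we have, modulo the base,
$$
\Lambda(\mathcal End\,F)=\sum_{i<j}\langle L_iL_j^{-1},L_iL_j^{-1}\rangle_\pi=r\sum_i\langle L_i,L_i\rangle_\pi-\langle\det F,\det F\rangle_\pi .
$$
By \eqref{RR} and Theorem \ref{FV}, it follows that on $\Vc$, modulo the base,
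$$
\Lambda(\mathcal End\,F)=2r\Lambda(F)+(r-1)\langle F,\omega_\pi\rangle-2\Lambda(\det F).
$$
So on $\U$ the class $K_{\PU}+\Delta$ is the restriction of a rational class \eqref{class} with $m=-2$. By Theorem \ref{A}(ii), no positive multiple of it is Cartier at $\nu_*E$.
\end{proof}

\section{Arbitrary families of nodal curves.}\label{S4}

Theorem \ref{C} is \'etale local on $S$, apart from its last sentence. So in \S\S\ref{inv}--\ref{surj} we assume that $S$ is affine and connected, that $C$ is projective over $S$, and that there is a section $s$ through the smooth locus.

Let $J\subset\Pic_{C/S}$ be the open subgroup of multidegree zero. It is a separated semi-abelian scheme \cite[Theorem 9.4/1]{BLR}. We use the rigidity lemma \cite[Proposition 6.1]{GIT} in the following form.
\begin{itemize}
\item[(R)] Let $X\to S'$ be proper and flat with connected reduced geometric fibres, and let $S'$ be a connected $S$-scheme. An $S$-morphism $X\to\Pic_{C/S}$ that is constant on one geometric fibre factors through $S'$.
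\end{itemize}
To reduce this to the cited statement, subtract the value along a local section of $X$; the morphism then lands in $J$.

The sheaf $\Corr_{C/S}$ is the sheaf of morphisms $C\to\Pic_{C/S}$ modulo constant ones. By (R), a section of it over a connected base vanishes as soon as it vanishes at one geometric point. For a curve with rational components $J$ is a torus, so every such morphism is constant. This proves the last sentence of Theorem \ref{C}.

\subsection{Invariants of a line bundle.}\label{inv}
Let $L$ be a line bundle on $\T_d$. Pull it back to $\PP(F')$, where $F'$ is the universal sheaf on $\T^1_{d+1}$.

Its degree on the fibres of $p$ is constant. Indeed, it is locally constant on the locus of pairs $(F',x)$ with $F'$ free at $x$. This locus is connected by Lemma \ref{const}(ii): it contains $\T^1_{d+1}\times s$ and the dense subset $\B_{d+1}\times_SC$. At the remaining pairs, the fibre $\PP^r$ contains a hyperplane which is a limit of nearby fibres. We call the negative of this degree the \emph{level} of $L$.

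If $L$ has level zero, Lemma \ref{PF}(ii) descends it to a line bundle on $C\times_S\T^1_{d+1}$. This defines a morphism
$$
\psi_L:\T^1_{d+1}\longrightarrow\Pic_{C/S},
$$
which is additive in $L$. The pull-back of $\Lambda(F\otimes M)$ to $\PP(F')$ is $\Lambda(F'\otimes M)-\oo(1)-p^*M$. Hence
\begin{equation}\label{values}
\Lambda(F)\text{ has level }1,\qquad\langle F,M\rangle\text{ has level }0,\qquad\psi_{\langle F,M\rangle}=-[M].
\end{equation}

Let $L$ have level zero and let $V\in\B_{d+2}(S')$. By (R), the composite $\PP(V)\to\T^1_{d+1}\to\Pic_{C/S}$ factors through a morphism $\psi_{L,V}:C_{S'}\to\Pic_{C/S}$. Let $c_V(L)\in\Corr_{C/S}(S')$ be its class.

\begin{lem}\label{indep}
The class $c_V(L)$ does not depend on $V$, and it is symmetric.
\end{lem}

\begin{proof}
By (R), it is enough to prove independence over an algebraically closed field. Again by (R), $c_V(L)$ is constant in connected families. So it depends only on the multidegree of $V$.

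Take $A\oplus V_0\in\B_{d+3}$ with $A$ a line bundle. For $y\in C$ put $V_y=(I_y\otimes A)\oplus V_0$, where $I_y$ is the ideal of $y$. Let $X$ be the scheme of flags of ideals $I\subset I_y\subset\oo_C$ with $I$ of colength two, and let $x\in C$ be the support of $I_y/I$. By Lemma \ref{PF}(i) in rank one, $y:X\to C$ is proper and flat with connected reduced fibres.

The sheaves $(I\otimes A)\oplus V_0$ lie in $\T^1_{d+1}$. Fix a smooth point $y_0$. The morphism
$$
X\longrightarrow\Pic_C,\qquad (I\subset I_y)\longmapsto\psi_L\big((I\otimes A)\oplus V_0\big)-\psi_{L,V_{y_0}}(x)
$$
vanishes over $y_0$. By (R) it is constant on every fibre. So $c_{V_y}(L)=c_{V_{y_0}}(L)$ for every smooth point $y$. This lets us move one unit of degree between any two components, and independence follows.

Now take $V=A_1\oplus A_2\oplus V_0$ over $S$, with $A_1$, $A_2$ line bundles. By construction, $c_V(L)$ is the class of the pull-back of $L$ along
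\begin{equation}\label{test}
C\times_SC\longrightarrow\T_d,\qquad(x,y)\longmapsto(I_x\otimes A_1)\oplus(I_y\otimes A_2)\oplus V_0 .
\end{equation}
Exchanging $A_1$ and $A_2$ transposes this class, so it is symmetric.
\end{proof}

For any $L$, define $c(L)$ as the class of its pull-back along \eqref{test}. The determinant of cohomology is additive on direct sums, so $c$ vanishes on $\Lambda(F)$ and on $\langle F,M\rangle$. By \eqref{values} and Lemma \ref{indep}, $c$ is a well-defined homomorphism $\Pic_{\T_d/S}\to\Corr^s_{C/S}$.

\subsection{The kernel of $c$.}

\begin{prop}\label{trivial}
If $L$ has level zero and $\psi_L=0$, then $L$ is pulled back from $S$.
\end{prop}

\begin{proof}
We write $L(F)$ for the pull-back of $L$ along a family $F$.

\emph{Step 1: raising the degree.} Put $L_0=L$. Since the level is zero, the pull-back of $L_0$ to the projective bundle $\PP(s^*F')\to\T_{d+1}$ descends to a line bundle $L_1$ on $\T_{d+1}$. Since $\psi_L=0$, this identification along $s$ extends uniquely to a functorial isomorphism
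$$
\theta:L_0(F)\xrightarrow{\ \sim\ }L_1(F'),
$$
defined for every inclusion $F\subset F'$ of colength one with $F'\in\T^1_{d+1}$.

We claim that $L_1$ satisfies the same hypotheses. Let $V\in\B_{d+2}(S')$. Locally on $S'$, choose a section $w$ of $\PP(V)$ lying over $s$, with kernel $V'\subset V$. If $F'\subset V$ is a point of $\PP(V)\setminus w$, then $F'\cap V'$ has colength one in both $F'$ and $V'$. So
$$
L_1(F')\cong L_0(F'\cap V')\cong L_1(V').
$$
Thus $L_1$ is pulled back from $S'$ on $\PP(V)\setminus w$. This open set is big because $r\geq2$, so the same holds on $\PP(V)$. Hence $L_1$ has level zero, and $\psi_{L_1}$ vanishes on $\B_{d+2}$. By density, $\psi_{L_1}$ lands in the separated scheme $J$ and vanishes everywhere.

By induction we obtain line bundles $L_j$ on $\T_{d+j}$ and isomorphisms $\theta$ for all $j\geq0$.

\emph{Step 2: two modifications commute.} Let $V\in\B_{d+j+2}(S')$. Let $\mathrm{Fl}$ be the scheme of flags $F\subset F'\subset V$ with steps of colength one. By Lemma \ref{PF}(i), it is proper and flat over $S'$, with connected reduced Cohen--Macaulay fibres of pure dimension $2r$. On it we have the isomorphism $\theta^2:L_j(F)\to L_{j+2}(V)$.

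Let $Q^\circ\subset\Quot_2(V)$ be the open set where $V/F$ is a line bundle on a subscheme $Z$ of length two. Its preimage $\mathrm{Fl}^\circ$ is the universal $Z$. So it is finite and flat of degree two over $Q^\circ$, and it carries a canonical involution $\iota$. The complement of $\mathrm{Fl}^\circ$ consists of flags in a single fibre of $V$. It has relative dimension $1+(2r-3)$, so $\mathrm{Fl}^\circ$ is big.

The unit $\iota^*\theta^2/\theta^2$ therefore extends to $\mathrm{Fl}$, and so comes from $S'$. Locally on $S'$ there is a section of $\mathrm{Fl}^\circ$ with $Z=2s$, and such a section is fixed by $\iota$. Hence this unit equals $1$. So $\theta^2$ descends over the locus where $Z$ is \'etale. That locus is fibrewise dense, since its complement in $\mathrm{Fl}$ has relative dimension $2r-1$. It is thus schematically dense in $\mathrm{Fl}^\circ\times_{Q^\circ}\mathrm{Fl}^\circ$, and by flat descent $\theta^2$ descends to all of $Q^\circ$.

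\emph{Step 3: trivializing $L$.} Let $\U$, $V$ and $\HH$ be as in Lemma \ref{big}, and put $\ell=\deg V-d$. Over $\HH^0$, an ordering of the points of $Z$ gives a flag from $F$ to $V$. This gives an isomorphism $\theta^\ell:L(F)\to L_\ell(V)$. By Step 2 it is unchanged by adjacent transpositions, so it is defined on $\HH^0$.

It extends to $\HH^1$. Indeed, \'etale locally on $\HH^1$ we can first modify $V$ at $\ell-2$ reduced smooth points, which gives a vector bundle, and then apply Step 2 to the remaining subscheme of length two. Since $\HH^1$ is big, the isomorphism and its inverse extend to $\HH$. Restricting to the zero section, we see that $L|_\U$ is pulled back from $S$.

Finally, fix $F_0\in\T_d(S)$, and twist $L$ so that $L(F_0)$ is trivialized. Exhaust $\T_d$ by quasi-compact open substacks $\U_1\subset\U_2\subset\cdots$ containing $F_0$, with $\U_{i+1}\supset\U_i'$ as in Lemma \ref{const}(iii). On each $\U_j$ choose a trivialization of $L$ normalized at $F_0$. Its restriction to $\U_i$ is independent of $j>i$, so these restrictions glue.
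\end{proof}

\begin{cor}\label{kernel}
The map $(a,M)\mapsto a\Lambda(F)+\langle F,M\rangle$ is an isomorphism of sheaves of groups from $\ZZ\oplus\Pic_{C/S}$ onto $\ker c$.
\end{cor}

\begin{proof}
Let $L$ have level zero and $c(L)=0$. By Lemma \ref{indep}, the restriction of $\psi_L$ to every $\PP(V)$ factors through the base. Subtract from $\psi_L$ its value at a point of $\B_{d+1}(S)$. The difference lands in $J$, because the geometric fibres of $\T^1_{d+1}$ are connected. By Lemma \ref{const}(i), $\psi_L$ is then a section of $\Pic_{C/S}$ over $S$.

So $L\mapsto-\psi_L$ is a homomorphism from the level zero part of $\ker c$ to $\Pic_{C/S}$. It is injective by Proposition \ref{trivial}. By \eqref{values} it is surjective, with inverse $M\mapsto\langle F,M\rangle$. The class $\Lambda(F)$ accounts for the level.
\end{proof}

\subsection{Surjectivity of $c$.}\label{surj}
Let $\iota$ now denote the exchange of the factors of $C\times_SC$, and let $q:C\times_SC\to C^{(2)}$ be the quotient. A section of $\Corr^s_{C/S}$ is represented by a line bundle $P$ rigidified along $s\times C$ and $C\times s$, with $\iota^*P\cong P$. Normalize this isomorphism at $(s,s)$. Since $\pi_*\oo_C=\oo_S$, it is then an involution, and it is the identity on the diagonal $\Delta$.

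\begin{lem}\label{sym}
The line bundle $P$ has invariant generators locally over $C^{(2)}$.
\end{lem}

\begin{proof}
Off the diagonal the action is free. Invariants commute with flat base change. So we may assume that $S=\Spec A_0$ is complete local with algebraically closed residue field, and work in the completed local ring $B$ at a closed point $(x,x)$. We must write a unit $u\in B$ with $u\,\iota(u)=1$ and $u|_\Delta=1$ in the form $v/\iota(v)$.

Let $B_0=B/\mathfrak m_{A_0}B$. Let $(e_i)$ be the topological basis of monomials of the completed local ring of the closed fibre at $x$. Suppose that $w=\sum w_{ij}e_i\otimes e_j\in B_0$ satisfies $w+\iota(w)=0$ and $w|_\Delta=0$. Then $\sum w_{ii}e_i^2=0$. The $e_i^2$ are distinct non-zero monomials, so all $w_{ii}$ vanish. Hence $w=z-\iota(z)$ with $z=\sum_{i<j}w_{ij}e_i\otimes e_j$.

Apply this to the leading term $w$ of $u-1$, and replace $u$ by $u\,\iota(1+z)/(1+z)$. Do so first along the degree filtration of $B_0$, and then along the filtration of $B$ with quotients $(\mathfrak m_{A_0}^j/\mathfrak m_{A_0}^{j+1})\otimes B_0$. The corrections converge to the required $v$.
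\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Corollary \ref{kernel}, it remains to find $L$ with $c(L)=[P]$. For a family $F$, set
$$
G(F):=\big(q_*((F\boxtimes F)\otimes P)\big)^{\iota}.
$$
By Lemma \ref{sym}, this sheaf is locally isomorphic to the sheaf of symmetric tensors in $F\boxtimes F$. For a flat module, the module of symmetric $2$-tensors is flat and commutes with base change: this is clear for free modules, and follows in general from Lazard's theorem. So $L(F):=\det R\Gamma(C^{(2)},G(F))$ defines a line bundle on $\T_d$ \cite{KM}.

For a direct sum we have
$$
G\Big(\bigoplus F_i\Big)=\bigoplus_iG(F_i)\oplus\bigoplus_{i<j}q_*\big((F_i\boxtimes F_j)\otimes P\big).
$$
For the family \eqref{test}, the only term depending on both $x$ and $y$ comes from $((I_x\otimes A_1)\boxtimes(I_y\otimes A_2))\otimes P$. Use the sequence $0\to I_x\to\oo\to\oo_x\to0$ and its analogue for $y$. They show that the determinant of cohomology of this term is $P$, up to line bundles pulled back from the two factors. Hence $c(L)=[P]$.
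\end{proof}

\subsection{The universal curve over any base.}

\begin{lem}\label{hodge}
Over any field, $H^0(\Mb_{g,n},R^1\pi_*\oo)=0$.
\end{lem}

\begin{proof}
The bundle is zero for $g=0$. Otherwise it is pulled back from $\Mb_{1,1}$ or $\Mb_g$, and it is enough to treat these stacks. On $\Mb_{1,1}$ it has negative degree. So let $g\geq2$ and $n=0$.

Glue two rational curves at $g+1$ points. The pull-back of the bundle to $\Mb_{0,g+1}\times\Mb_{0,g+1}$ is constant, with fibre $k^{g+1}/k$. A global section pulls back to a vector fixed by the symmetric group. Since $g+1\geq3$, this vector is zero. So every section vanishes at a chosen point $y$ of this stratum.

In characteristic $p$, Frobenius acts $p$-linearly on the sections. It is injective, since it is bijective on $H^1(\oo)$ of the curve $y$. It multiplies the order of vanishing at $y$ by at least $p$. The space of sections is finite dimensional, so the orders of non-zero sections are bounded. Hence there are no non-zero sections. Characteristic zero follows by semicontinuity over $\Spec\ZZ$.
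\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii) over a connected noetherian scheme $S$]
The listed classes are independent, since they are so on a geometric fibre. Let $L$ be a line bundle on $\TF_S$, and apply Theorem \ref{C} on \'etale charts of the connected stack $\Mb_{g,n,S}$. There are stable curves with only rational components, so $c(L)=0$. Thus $L$ corresponds to a pair $(a,\xi)$, where $\xi$ is a section of the relative Picard sheaf of the universal curve.

Let $\mathsf M$ be the free abelian group on the line bundles $M$ that occur in our basis, including the $\oo(-\mathcal C_\beta)$. By the case of a field, the restriction of $\xi$ over each geometric point $y$ of $S$ is given by a unique element $M_y\in\mathsf M$.

An element of $\mathsf M$ is determined by its multidegrees on stable curves. If $g\geq1$ and $(g,n)\neq(1,1)$, the coefficient of $\oo(\sigma_l)$ is its degree on a rational component carrying only $\sigma_l$ and meeting one other component twice. The total degree then gives the remaining coefficient other than those of the $\mathcal C_\beta$. These last are read on one-nodal curves. Multidegrees on a stratum are locally constant on $S$, so $M_y=M$ is independent of $y$.

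The section $\xi-[M]$ of $J$ therefore vanishes over $S_{\mathrm{red}}$. To see that it vanishes over $S$, we may take $S$ affine. Sections of $J$ that vanish modulo a square-zero ideal $\mathfrak n\subset\oo_S$ are sections of $R^1\pi_*\oo\otimes\mathfrak n$. The module $\mathfrak n$ has a finite filtration whose quotients embed in fields. So these sections are zero by Lemma \ref{hodge}. By induction on the powers of the nilradical, $\xi=[M]$.

Hence $L$ differs from a combination of the listed classes by a line bundle that is trivial \'etale locally over $\Mb_{g,n,S}$. By Lemma \ref{const}(ii), such a line bundle is a pull-back.
\end{proof}

\end{document}
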